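\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Whitney regularity of Coxeter orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a finite Coxeter group. Its basic invariants identify the real orbit space with a closed domain in $\R^n$. For the symmetric group this is the domain of hyperbolic polynomials, where the geodesic distance is locally equivalent to the Euclidean one by a theorem of Kostov. We show that this property holds if and only if $W$ has no parabolic subgroup of type $D_5$. In particular, the published assertion that it holds for every $W$ is false.

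For the group $D_n$, $n\ge 4$, we bound the geodesic distance by the power $4/n$ of the Euclidean distance and show that this exponent is sharp. For $E_6$, $E_7$ and $E_8$ we give two-sided bounds on the exponent.
\end{abstract}

\maketitle

\section{Introduction}

Polynomials with only real roots, called hyperbolic, occur in partial differential equations, in the problem of moments, in elasticity and in singularity theory. They fill a domain with a highly singular boundary. Calculus up to such a boundary relies on a condition of Whitney \cite{Wh}, which requires the geodesic distance in the domain to be comparable with the Euclidean one. Ball conjectured that hyperbolic polynomials satisfy this condition \cite{Ball}. The conjecture was proved by Kostov \cite{Kos}, following work of Arnold \cite{Arn} and Givental \cite{Giv} on Vandermonde mappings. The domain in question is the orbit space of the symmetric group, and this paper deals with the same problem for an arbitrary finite Coxeter group. Let us first describe the setting.

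Let $W$ be a finite group generated by reflections in a Euclidean space $V$ of dimension $n$. The algebra $\R[V]^W$ is freely generated by homogeneous polynomials $p_1,\dots,p_n$ of degrees $d_1\le\dots\le d_n$ (see \cite{Hum} for this and other standard facts). For irreducible $W$ we take $p_1=|x|^2$. The \emph{Chevalley map}
\[
P=(p_1,\dots,p_n)\colon V\to\R^n
\]
is proper, and it restricts to a homeomorphism of a closed chamber $C$ onto the \emph{orbit space} $\Omega=P(V)\cong V/W$. For $a,b\in\Omega$ let $\delta(a,b)$ be the infimum of the Euclidean lengths of paths in $\Omega$ from $a$ to $b$.

\begin{definition}
Let $\gamma\ge1$. The orbit space is (Whitney) \emph{$\gamma$-regular} if on each of its bounded subsets
\begin{equation}\label{reg}
\delta(a,b)\le K|a-b|^{1/\gamma}
\end{equation}
for some constant $K$. We denote the infimum of such $\gamma$ by $\gamma(W)$.
\end{definition}

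Two systems of basic invariants differ by a polynomial automorphism of $\R^n$, so the choice of the system is immaterial. In these terms Kostov's result reads as follows.

\begin{theorem}\cite{Kos}
The orbit space of the group $A_n$ is $1$-regular.
\end{theorem}

Givental announced an extension of his results on Vandermonde mappings to other reflection groups \cite{Giv}. Building on this, Barban\c{c}on stated the theorem that the orbit space of every finite reflection group is $1$-regular \cite{Bar}, and he later used it in the study of invariants of finite smoothness \cite{Bar2}. However, Friedl, Riener and Sanyal \cite[Example 1, Remark 1]{FRS} observed that a statement on the ranks of Jacobi matrices, which underlies this extension in both \cite{Giv} and \cite{Bar}, fails for the group $D_5$ at the point $(1,1,1,1,0)$. This invalidates the proof but does not decide whether the conclusion is true. To our knowledge the question has stayed open since then. Our main result answers it for all groups.

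\begin{theorem}\label{main}
The orbit space of $W$ is $1$-regular if and only if $W$ has no parabolic subgroup of type $D_5$. Equivalently, each irreducible component of $W$ has one of the types
\[
A_n,\quad B_n,\quad D_4,\quad F_4,\quad H_3,\quad H_4,\quad I_2(m).
\]
\end{theorem}

The next statement measures the failure of regularity in the other cases. It is exact for the series $D_n$. For the three exceptional groups we obtain bounds only.

\begin{theorem}\label{expo}
{\rm(i)} The orbit space of $D_n$, $n\ge4$, is $\gamma$-regular if and only if $\gamma\ge n/4$.

{\rm(ii)} We have
\[
\tfrac43\le\gamma(E_6)\le\tfrac{12}{5},\qquad
\tfrac32\le\gamma(E_7)\le3,\qquad
\tfrac74\le\gamma(E_8)\le\tfrac{15}{4}.
\]
\end{theorem}

Note that $\gamma(E_6)>\gamma(D_5)$, so the exponent of an exceptional group can exceed the exponents of all its proper parabolic subgroups. The following example shows the obstruction in the simplest situation.

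\begin{example}\label{ex}
Let $W=D_n$, $n\ge5$, with the basic invariants
\begin{equation}\label{sinv}
s_j=\sum_{i=1}^n x_i^{2j}\quad(1\le j\le n-1),\qquad e=x_1\cdots x_n .
\end{equation}
Let $a^\pm_r$ be the images of the points $r(1,\dots,1,\pm1)$, $0<r\le1$. They differ in the coordinate $e$ only, and $|a^+_r-a^-_r|=2r^n$. The polynomial
\begin{equation}\label{G}
G=s_1^2-(n-1)s_2
\end{equation}
equals $nr^4$ at both points. Any path in $\Omega$ between them meets the hyperplane $e=0$, where $G\le0$ by the Cauchy--Schwarz inequality. Hence $\delta(a^+_r,a^-_r)\ge \kappa r^4$ for some $\kappa>0$, and \eqref{reg} fails near the origin when $\gamma<n/4$.
\end{example}

For the positive results we follow the scheme of \cite{Arn,Giv,Kos}, which is also adopted in \cite{Bar}. The orbit space is built up one coordinate at a time as a region between two graphs. In place of the rank statement we use the factorisation of the Jacobian of $k$ basic invariants on a $k$-dimensional intersection of mirrors. For $D_n$ the scheme does not apply to the whole orbit space. We apply it to the level sets of $e$, and we pass between these by an explicit rotation.

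The paper is organised in the following way. In Section \ref{secred} we describe the local structure of $\Omega$ and turn Example \ref{ex} into a general lower bound. In Section \ref{seccrit} we derive a sufficient condition for regularity in terms of Jacobians on the strata. The classical series are treated in Section \ref{secclass}, where we prove Theorem \ref{expo}(i). In Section \ref{secsmall} we verify the condition for $I_2(m)$, $H_3$, $F_4$ and $H_4$. In Section \ref{secE} we prove Theorem \ref{expo}(ii), which completes Theorem \ref{main}.

\section{Reductions and a lower bound}\label{secred}

The orbit space of a direct product of groups is the product of their orbit spaces, and it is $\gamma$-regular exactly when all the factors are. The fixed subspace of $W$ contributes a Euclidean factor. Thus we assume from now on that $W$ is irreducible.

In \cite{Bar} regularity is formulated for the images of the balls $|x|\le R$. This is equivalent to our formulation, because the radial retraction of $V$ onto such a ball induces a locally Lipschitz retraction of $\Omega$ onto its image.

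A \emph{stratum} is an intersection of mirrors of $W$, including the space $V$ itself. For $x\in V$ let $X(x)$ be the smallest stratum containing $x$. It is the fixed space of the stabiliser $W_x$, so the gradient of any invariant at $x$ lies in $X(x)$. We denote by $V_k$ the union of strata of dimension at most $k$. The symbol $\sim$ means equality up to a non-zero constant factor.

Let us call $\Omega$ $\gamma$-regular \emph{at a point} if \eqref{reg} holds in a neighbourhood of this point. Short paths stay near their ends, so this property depends only on the germ of $\Omega$ up to a diffeomorphism of the ambient space.

\begin{lemma}\label{local}
Let $z\in V$, $k=\dim X(z)$, and let $\Omega_z$ be the orbit space of $W_z$ acting in $X(z)^\perp$. Then the germ of $\Omega$ at $P(z)$ is diffeomorphic to the germ of $\R^k\times\Omega_z$ at the origin.
\end{lemma}

\begin{proof}
Let $P'$ be a Chevalley map of $W_z$ acting in $V$. Its image is $\R^k\times\Omega_z$, and $P'(z)\in\R^k\times\{0\}$. We have $P=\Phi\circ P'$ for a polynomial map $\Phi$. The Jacobian of a Chevalley map is proportional to the product of the linear forms defining the mirrors. Hence $(\det d\Phi)\circ P'$ is proportional to the product over the mirrors not containing $z$, and $\Phi$ is a local diffeomorphism at $P'(z)$. Since $P$ and $P'$ are open maps onto their images, $\Phi$ identifies the two germs.
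\end{proof}

Let $P_k=(p_1,\dots,p_k)$. The next proposition shows that disconnected fibres of these maps obstruct regularity.

\begin{proposition}\label{lower}
Let $1\le j\le k<n$. Suppose that $x,y\in C$ satisfy $P_k(x)=P_k(y)$ and lie in different connected components of $C\cap P_j^{-1}(P_j(x))$. Then $\Omega$ is not $\gamma$-regular at the origin for any $\gamma<d_{k+1}/d_j$.
\end{proposition}

\begin{proof}
The sets
\[
F_\eta=\{z\in C:\ |p_i(z)-p_i(x)|\le\eta,\ 1\le i\le j\}
\]
are compact, and they decrease to $F_0$ as $\eta\to0$. The intersection of nested compact connected sets is connected. Therefore $x$ and $y$ lie in different components of $F_\eta$ for some $\eta>0$.

Let $0<r\le1$. A path in $\Omega$ from $P(rx)$ to $P(ry)$ lifts to $C$, and the lift has to leave $rF_\eta$. So some $p_i$ with $i\le j$ changes along it by at least $\eta r^{d_i}$. Thus $\delta(P(rx),P(ry))\ge\eta r^{d_j}$, whereas $|P(rx)-P(ry)|=O(r^{d_{k+1}})$.
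\end{proof}

\section{A general criterion of regularity}\label{seccrit}

In this section $q_1=|x|^2,q_2,\dots,q_n$ are basic invariants, not necessarily ordered by degree, and $Q_k=(q_1,\dots,q_k)$. All the maps $Q_k$ are proper. We regard the empty set as connected, and we use standard properties of semialgebraic sets \cite{BCR}.

\subsection{Jacobians on the strata}

Let $X$ be a stratum of dimension $k\ge1$. Let $\mathcal I_X$ be the defining polynomial of the restricted arrangement. Thus $\mathcal I_X$ is a product of linear forms on $X$, one for each stratum $H\subset X$ of dimension $k-1$.

\begin{lemma}\label{div}
The Jacobian of the restrictions of any $k$ invariant polynomials to $X$ is divisible by $\mathcal I_X$.
\end{lemma}

\begin{proof}
At a point of $H$ the $k$ gradients lie in $H$, so they are linearly dependent.
\end{proof}

Let $J_X$ be the Jacobian of $Q_k|_X$ in linear coordinates on $X$. By Lemma \ref{div}
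\begin{equation}\label{NX}
J_X=N_X\,\mathcal I_X
\end{equation}
for a polynomial $N_X$. Let us fix $k_0\ge1$ and an open set $O\subset\R^{k_0}$, and put $U=Q_{k_0}^{-1}(O)$. Up to and including Proposition \ref{lift} we make two assumptions:
\begin{itemize}
\item[(A)] $N_X(x)\ne0$ for every stratum $X$ and every non-zero $x\in X\cap U$;
\item[(B)] the set $C\cap Q_{k_0}^{-1}(m)$ is connected for every $m\in O$.
\end{itemize}
For $k\ge k_0$ a fibre of $Q_k$ either lies in $U$ or is disjoint from it.

\begin{lemma}\label{subm}
The map $Q_k$ is a submersion on $U\setminus V_{k-1}$. Each of its fibres meets $U\cap V_k$ in a finite set.
\end{lemma}

\begin{proof}
Let $x\in U$, $X=X(x)$ and $j=\dim X\ge1$. Then $\mathcal I_X(x)\ne0$, so $Q_j|_X$ is a local diffeomorphism at $x$ by (A). For $j\ge k$ this gives the first claim. For $j\le k$ it shows that a fibre of $Q_k$ meets $\{y\in U: X(y)=X\}$ in a discrete set. This set is semialgebraic, hence finite.
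\end{proof}

\subsection{Connectedness of the fibres}

We start with generic fibres. The Morse-theoretic approach is that of \cite{Arn,Giv}. We express it through invariant homology, as is done for the symmetric group in \cite{BR}.

\begin{lemma}\label{morse}
Let $k_0\le k<n$, and let $Z\subset U$ be a non-empty fibre of $Q_k$ disjoint from $V_{k-1}$. Then $f=q_{k+1}|_Z$ is a Morse function. If a critical point $x$ is not a local minimum, then some element of $W_x$ reverses the orientation of the negative eigenspace of the Hessian at $x$. The same holds for $-f$.
\end{lemma}

\begin{proof}
By Lemma \ref{subm} the fibre $Z$ is a compact manifold, and for a critical point $x$ the stratum $X=X(x)$ has dimension $k$. The gradients of $q_1,\dots,q_k$ at $x$ form a basis of $X$. Hence $T_xZ=X^\perp$, and there are constants $\mu_i$ such that $dL(x)=0$ for
\[
L=q_{k+1}-\sum_{i=1}^k\mu_iq_i.
\]
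The Hessian of $f$ at $x$ is the restriction of the Hessian of $L$ to $X^\perp$. Let $X^\perp=E_1\oplus\dots\oplus E_l$ be the decomposition given by the irreducible components of $W_x$. By invariance the Hessian is the orthogonal sum of the forms $\lambda_i(\,\cdot\,,\cdot\,)$ on $E_i$, where $\lambda_i\in\R$.

Let us show that $\lambda_i\ne0$. Choose a unit vector $v\in E_i$ spanning a one-dimensional stratum of the $i$-th component of $W_x$. Then $Y=X\oplus\R v$ is a stratum of $W$. We compute $J_Y$ at $x+tv$ in a basis of $X$ extended by $v$, and we replace $q_{k+1}$ with $L$ in the determinant. All entries in the row of $L$ and in the column of $v$ are $O(t)$, and their common entry is $\lambda_it+O(t^2)$. Therefore
\[
J_Y(x+tv)=\lambda_iJ_X(x)\,t+O(t^2).
\]
On the other hand, $X$ is the only $k$-dimensional stratum in $Y$ containing $x$. So $J_Y(x+tv)$ has a simple zero at $t=0$ by \eqref{NX} and (A). Hence $\lambda_i\neq0$.

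The negative eigenspace is the sum of those $E_i$ for which $\lambda_i<0$. If it is non-zero, then the reflection in a root from one of these $E_i$ reverses its orientation.
\end{proof}

\begin{lemma}\label{generic}
In the setting of Lemma \ref{morse} suppose that $Z\cap C$ is connected. Then $f^{-1}(c)\cap C$ is connected for every regular value $c$ of $f$.
\end{lemma}

\begin{proof}
For a compact invariant semialgebraic set $Y$ let $H_i^W(Y)=H_i(Y;\mathbb Q)^W$. Taking invariants preserves exact sequences, and $\dim H_0^W(Y)$ is the number of components of $Y/W\cong Y\cap C$.

Let $Z^{\le c}=\{f\le c\}$ and $Z^{\ge c}=\{f\ge c\}$. By equivariant Morse theory \cite{Was}, the relative homology of two sublevel sets separated by one critical value is the direct sum of the orientation lines of the negative eigenspaces at the corresponding critical points. By Lemma \ref{morse} an orbit of critical points contributes to the invariant part only if it consists of local minima. In that case it contributes one dimension in degree zero. It follows that $H_i^W(Z^{\le c})=0$ for $i>0$, and that $\dim H_0^W(Z^{\le c})$ is the number of orbits of local minima in $Z^{\le c}$.

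Taking $c$ large, we see that $H_1^W(Z)=0$ and that there is only one orbit of local minima. Hence $\dim H_0^W(Z^{\le c})\le1$ for any regular $c$, and similarly $\dim H_0^W(Z^{\ge c})\le1$. The Mayer--Vietoris sequence
\[
0\to H_0^W(f^{-1}(c))\to H_0^W(Z^{\le c})\oplus H_0^W(Z^{\ge c})\to H_0^W(Z)\to0
\]
now gives $\dim H_0^W(f^{-1}(c))\le1$.
\end{proof}

To reach the singular fibres we use the following observation of Kostov.

\begin{lemma}\cite{Kos}\label{koslemma}
Let $f$ be a continuous function on a compact connected metric space $Y$. If all but finitely many level sets of $f$ are connected, then all of them are.
\end{lemma}

\begin{proof}
Suppose that $f^{-1}(c)$ is a disjoint union of non-empty closed sets $Y_1,Y_2$. Choose disjoint open neighbourhoods $U_1,U_2$ of these sets. For small $\eta>0$ the sets $f^{-1}((c,c+\eta])$ and $f^{-1}([c-\eta,c))$ lie in $U_1\cup U_2$. They are connected, since $f$ restricts on each of them to a closed map onto an interval with connected fibres. So each lies in a single $U_i$. Let us add $\{f>c\}$ and $\{f<c\}$ to the corresponding sets $Y_i$. This splits $Y$ into two disjoint non-empty closed sets, which is impossible.
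\end{proof}

\begin{proposition}\label{conn}
For $k_0\le k\le n$ every fibre of $Q_k$ lying in $U$ meets $C$ in a connected set.
\end{proposition}

\begin{proof}
The case $k=k_0$ is (B). Assume the statement for some $k<n$, and let $Q_k^{-1}(m)\subset U$. By Lemma \ref{subm} the point $(m,c)$ is a regular value of $Q_{k+1}$ for all but finitely many $c$. By Lemma \ref{koslemma}, applied to $q_{k+1}$ on $C\cap Q_k^{-1}(m)$, it is enough to consider these $c$.

The map $Q_{k+1}$ is a proper submersion over a small ball centred at $(m,c)$. Lifting vector fields orthogonally to the fibres, we see that the fibres over this ball are equivariantly diffeomorphic. The set $Q_k(V_{k-1})$ has dimension less than $k$, so we may replace $m$ with a nearby point outside it. Then Lemma \ref{generic} applies.
\end{proof}

\subsection{Lifting of paths}

Let $T\subset O\cap Q_{k_0}(V)$ be a closed line segment, and let $M=Q_{k_0}^{-1}(T)$. We need one more condition, which involves a constant $\Lambda$:
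\begin{itemize}
\item[(C)] if $k_0\le k<n$ and $x(t)$ is a $C^1$ curve in $M$ such that $X(x(t))$ is a fixed stratum of dimension at most $k$, then
\[
\Bigl|\frac{d}{dt}q_{k+1}(x(t))\Bigr|\le\Lambda\Bigl|\frac{d}{dt}Q_k(x(t))\Bigr|.
\]
\end{itemize}

\begin{proposition}\label{lift}
Under the assumptions {\rm(A), (B), (C)} any two points $a,b\in Q_n(M)$ can be joined in $Q_n(M)$ by a path of length at most $K|a-b|$, where $K$ depends only on $n$ and $\Lambda$.
\end{proposition}

\begin{proof}
We prove this for the compact sets $Y_k=Q_k(M)$ by induction on $k$, with semialgebraic paths and constants $K_k$. The set $Y_{k_0}=T$ is convex, so $K_{k_0}=1$. By Proposition \ref{conn}
\[
Y_{k+1}=\{(m,c):\ m\in Y_k,\ \varphi_-(m)\le c\le\varphi_+(m)\}
\]
for some semialgebraic functions $\varphi_\pm$.

Let us check that $\varphi_+$ is continuous. Let $m_j\to m$ in $Y_k$ and $\varphi_+(m_j)\to c$. Then $(m,c)\in Y_{k+1}$. Suppose that $c<\varphi_+(m)$. By Lemma \ref{subm} there is $c'\in(c,\varphi_+(m))$ such that $(m,c')$ is the image of a point where $Q_{k+1}$ is a submersion. Then $(m_j,c')\in Y_{k+1}$ for large $j$, which contradicts $\varphi_+(m_j)\to c$. The function $\varphi_-$ is treated in the same way.

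Let $a,b\in Y_{k+1}$. By induction their projections are joined by a semialgebraic path $\sigma\colon[0,1]\to Y_k$ of length $\ell\le K_k|a-b|$. The map $Q_{k+1}$ is not a submersion at a point where $q_{k+1}$ is maximal on a fibre of $Q_k$, so such points lie in $V_k$. Hence we can choose a semialgebraic, possibly discontinuous, map $x\colon[0,1]\to M\cap V_k$ with
\[
Q_{k+1}(x(t))=\bigl(\sigma(t),\varphi_+(\sigma(t))\bigr).
\]
Away from finitely many values of $t$ this map is $C^1$ and the stratum $X(x(t))$ is locally constant. By (C) the continuous function $\varphi_+\circ\sigma$ has total variation at most $\Lambda\ell$. The same is true for $\varphi_-\circ\sigma$.

Let $\psi(t)$ be the point of the interval $[\varphi_-(\sigma(t)),\varphi_+(\sigma(t))]$ nearest to $(1-t)a_{k+1}+tb_{k+1}$. Then $(\sigma,\psi)$ is a semialgebraic path in $Y_{k+1}$ from $a$ to $b$. The variation of $\psi$ is at most $2\Lambda\ell+|a-b|$. So we can take $K_{k+1}=(1+2\Lambda)K_k+1$.
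\end{proof}

We can now state the criterion.

\begin{theorem}\label{crit}
Let $q_i=p_i$ be ordered by degree. Suppose that for every stratum $X\neq0$ the polynomial $N_X$ has no zeros on $X\setminus\{0\}$. Then $\Omega$ is $1$-regular.
\end{theorem}

\begin{proof}
Take $k_0=1$, $O=\R$ and $T=[0,R^2]$, so that $M$ is the ball of radius $R$. Conditions (A) and (B) hold. Let $X$ be a stratum of dimension $j$, $1\le j\le k<n$. By Cramer's rule, at the points of $X$ where $\mathcal I_X\neq0$ we have
\[
d(p_{k+1}|_X)=\sum_{i=1}^j\frac{J_{X,i}}{J_X}\,d(p_i|_X),
\]
where $J_{X,i}$ is obtained from $J_X$ by replacing $p_i$ with $p_{k+1}$. By Lemma \ref{div} each coefficient is a polynomial divided by $N_X$, so it is continuous on $X\setminus\{0\}$. It is also homogeneous of degree $d_{k+1}-d_i\ge0$, hence bounded on the ball. This gives (C), and Proposition \ref{lift} applies.
\end{proof}

\section{Classical series: Theorems \ref{main} and \ref{expo}}\label{secclass}

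\subsection{The groups $A_n$ and $B_n$}

The case of $A_n$ is Kostov's theorem, which we include for completeness.

\begin{proposition}\label{AB}
The orbit spaces of $A_n$ and $B_n$ are $1$-regular.
\end{proposition}

\begin{proof}
For $A_n$ let $V=\{x\in\R^{n+1}:\sum x_i=0\}$ and $p_j=\sum x_i^{j+1}$. On a stratum $X$ of dimension $k$ the coordinates take values $\xi_0,\dots,\xi_k$ with multiplicities $m_0,\dots,m_k$, and $\sum m_i\xi_i=0$. The Jacobian of the functions $\sum m_i\xi_i^j$, $1\le j\le k+1$, is a Vandermonde determinant. Hence
\[
J_X\sim\prod_{i<j}(\xi_i-\xi_j)\sim\mathcal I_X.
\]
For $B_n$ let $p_j=\sum x_i^{2j}$. On a stratum of dimension $k$ the coordinates take values $0,\pm\xi_1,\dots,\pm\xi_k$, and similarly
\[
J_X\sim\prod_i\xi_i\prod_{i<j}(\xi_i^2-\xi_j^2)\sim\mathcal I_X.
\]
In both cases $N_X$ is a non-zero constant, and Theorem \ref{crit} applies.
\end{proof}

\subsection{The groups $D_n$}

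Let $n\ge4$ and $C=\{x_1\ge\dots\ge x_{n-1}\ge|x_n|\}$. We use the invariants \eqref{sinv} and write $y_i=x_i^2$. Let us fix $R>0$ and consider the slices
\[
\Omega_c=P\bigl(\{x:\ |x|\le R,\ e(x)=c\}\bigr).
\]

\begin{proposition}\label{slices}
There is a constant $K$, independent of $c$, such that any $a,b\in\Omega_c$ can be joined in $\Omega_c$ by a path of length at most $K|a-b|$.
\end{proposition}

\begin{proof}
The slice $\Omega_0$ is the image of a ball under the Chevalley map of $B_{n-1}$, so it is covered by Proposition \ref{AB}. For $c\ne0$ we apply Proposition \ref{lift} with
\[
(q_1,q_2,q_3,\dots,q_n)=(s_1,e,s_2,\dots,s_{n-1}),\qquad k_0=2,\qquad U=\{e\ne0\},
\]
and $T=\{(s,c):\ n|c|^{2/n}\le s\le R^2\}$. Let us check the three conditions.

(A) On a stratum $X$ of dimension $k$ meeting $U$ the squares of the coordinates take values $\xi_1^2,\dots,\xi_k^2$ with multiplicities $m_1,\dots,m_k$, where $\sum m_i=n$. If $k=1$ then $N_X$ is a non-zero constant. For $k\ge2$ we use the formulae $\partial s_j/\partial\xi_i=2jm_i\xi_i^{2j-1}$ and $\partial e/\partial\xi_i=m_ie/\xi_i$ to get
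\[
J_X\sim\prod_i\xi_i^{m_i-1}\prod_{i<j}(\xi_i^2-\xi_j^2).
\]
The last product divides $\mathcal I_X$. So $N_X$ is a non-zero monomial in the $\xi_i$, and it has no zeros in $U$.

(B) The sign of $c$ fixes the sign of $x_n$. Hence $C\cap Q_2^{-1}(s,c)$ is homeomorphic to the level set $y_1\cdots y_n=c^2$ in the simplex
\[
y_1\ge\dots\ge y_n\ge0,\qquad \textstyle\sum y_i=s.
\]
The function $\sum\log y_i$ is strictly concave, with the maximum at the vertex $(s/n,\dots,s/n)$. So the product decreases strictly to zero along each segment from this vertex to the opposite facet $y_n=0$. The level set is therefore empty if $s<n|c|^{2/n}$, a point in the case of equality, and homeomorphic to that facet otherwise. This also shows that $T\subset Q_2(V)$ and $Q_n(M)=\Omega_c$, up to the order of coordinates.

(C) Let $2\le k<n$, and let $x(t)$ be a curve as in (C). At each moment the $y_i$ take at most $k$ different values. So they are roots of a polynomial $\Pi(z)=z^k+c_1z^{k-1}+\dots+c_k$ with all its roots in $[0,R^2]$. Then
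\[
0=\sum_{i=1}^n\Pi(y_i)\frac{\dot y_i}{y_i}
=\frac{\dot s_k}{k}+c_1\frac{\dot s_{k-1}}{k-1}+\dots+c_{k-1}\dot s_1+2c_k\frac{\dot e}{e}.
\]
Here $\dot e=0$ and $q_{k+1}=s_k$. Thus (C) holds with a constant $\Lambda$ depending only on $n$ and $R$.
\end{proof}

The next lemma estimates the cost of passing from one slice to another.

\begin{lemma}\label{move}
Let $a\in\Omega_c$ and $0\le\tau\le1$. Then $a$ can be joined in $\Omega$ to a point of $\Omega_{\tau c}$ by a path of length at most $K\eta^{4/n}$, where $\eta=(1-\tau)|c|$ and $K$ depends only on $n$ and $R$.
\end{lemma}

\begin{proof}
We may assume that $c\ne0$. Let $a=P(x)$, $x\in C$. We keep $x_1,\dots,x_{n-2}$ fixed and rotate the vector $(x_{n-1},x_n)$ towards the line $x_n=0$ until the product $x_{n-1}x_n$ is multiplied by $\tau$. The sum $y_{n-1}+y_n$ stays constant, and $w=y_{n-1}y_n$ decreases from its initial value $w_0$ to $\tau^2w_0$. Along the path each $s_j$ is a polynomial in $w$ with bounded coefficients, while $e$ changes monotonically by $\eta$. So the length of the image of the path is at most $\eta+K'w_0(1-\tau^2)$.

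Initially $y_{n-1}$ and $y_n$ are the two smallest of the numbers $y_i$. Hence
\[
w_0\le(y_1\cdots y_n)^{2/n}=|c|^{4/n}.
\]
Also $1-\tau^2\le2(1-\tau)\le2(1-\tau)^{4/n}$, since $n\ge4$. The length is thus at most $\eta+2K'\eta^{4/n}$. As $\eta$ is bounded, the statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expo}(i)]
Let $a\in\Omega_c$, $b\in\Omega_{c'}$ and $\varepsilon=|a-b|$, where $|c|\ge|c'|$. If $cc'>0$, we move $a$ to the slice $\Omega_{c'}$ by Lemma \ref{move}. If $cc'\le0$, we move both points to $\Omega_0$. In either case $\eta\le|c-c'|\le\varepsilon$. So the paths have length $O(\varepsilon^{4/n})$, and they lead to two points of one slice at distance $O(\varepsilon^{4/n})$. By Proposition \ref{slices} we get $\delta(a,b)=O(\varepsilon^{4/n})$. Example \ref{ex} shows that the exponent cannot be improved.
\end{proof}

In particular, Theorem \ref{main} holds for all the classical groups. Let us also note that Whitney's extension property \cite{Wh} itself fails for $D_n$, $n\ge5$.

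\begin{corollary}
Let $W=D_n$, $n\ge5$, and let $k\le m$ be positive integers with $k>4m/n$. There is a $C^m$ function on the interior of $\Omega$ whose derivatives of order at most $m$ extend continuously to $\Omega$, and which has no $C^k$ extension to $\R^n$.
\end{corollary}

\begin{proof}
Choose $\theta$ with $m<\theta<nk/4$, and put $F=\operatorname{sign}(e)\max(G,0)^\theta$ with $G$ given by \eqref{G}. On $\Omega\cap\{e=0\}$ we have $G\le0$, with strict inequality at the interior points of $\Omega$. So $F$ has the stated smoothness.

Suppose that $F$ has a $C^k$ extension. Its derivatives of orders $1,\dots,k$ with respect to $e$ vanish at the point $a_r^-$ of Example \ref{ex}, by continuity from the interior. Taylor's formula gives $F(a_r^+)-F(a_r^-)=O(r^{nk})$. But this difference equals $2n^\theta r^{4\theta}$.
\end{proof}

\section{Exceptional groups of rank at most four}\label{secsmall}

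In this section $q_i=p_i$. The polynomial $N_X$ is a non-zero constant when $\dim X=1$, since $p_1=|x|^2$. The same is true for $X=V$ by the factorisation of the Jacobian of $P$. For the mirrors we use the following known result, see \cite[Section 6]{AFS} and \cite[Remark 5]{Yos}.

\begin{proposition}\cite{AFS,Yos}\label{mirror}
Let $W$ be irreducible of rank $n\ge2$, and let $X$ be a mirror. Then the Jacobian of the restrictions of $p_1,\dots,p_{n-1}$ to $X$ is a non-zero multiple of $\mathcal I_X$.
\end{proposition}

Thus Theorem \ref{crit} applies to $I_2(m)$ and $H_3$. For $F_4$ and $H_4$ it remains to consider strata of dimension two. Let $W$ be one of these two groups and let $d=d_2$, so that $d=6$ or $d=12$ respectively. The invariants of degree $d$ are spanned by $|x|^d$ and $p_2$, and we choose $p_2$ to be harmonic. We normalise all the roots to have length one.

\begin{lemma}\label{rootvalue}
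We have $p_2(\alpha)\ne0$ for every root $\alpha$.
\end{lemma}

\begin{proof}
Let $U_d(\cos\theta)=\sin((d+1)\theta)/\sin\theta$. The function
\[
\phi(x)=\sum_{\beta\in W\alpha}U_d((\beta,x))
\]
on the sphere $S^3$ is an invariant spherical harmonic of degree $d$, so it is a multiple of $p_2$. It is enough to check that $\phi(\alpha)\ne0$.

For $F_4$ the orbit $W\alpha$ is the set of vertices of the $24$-cell. The angles with $\alpha$ are $0$ and $\pi$ (once each), $\pi/3$ and $2\pi/3$ ($8$ times each), and $\pi/2$ ($6$ times). Hence
\[
\phi(\alpha)=2\cdot7+16-6=24.
\]
For $H_4$ the orbit is the set of vertices of the $600$-cell. The angles are $0$ and $\pi$ (once each), $\pi/3$ and $2\pi/3$ ($20$ times each), $\pi/2$ ($30$ times), and $j\pi/5$, $1\le j\le4$ ($12$ times each). Hence
\[
\phi(\alpha)=2\cdot13+40+30+24\cdot\frac{1+\sqrt5}{2}+24\cdot\frac{1-\sqrt5}{2}=120. \qedhere
\]
\end{proof}

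The orbits of two-dimensional strata $X$ correspond to the types of their pointwise stabilisers. These types and the degrees of $\mathcal I_X$ are as follows (see \cite{OS} and \cite[Appendix C]{OT}); the tilde marks short roots.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|cccc|ccc|}
\hline
W&\multicolumn{4}{c|}{F_4}&\multicolumn{3}{c|}{H_4}\\ \hline
\text{type of }X&A_2&\widetilde A_2&A_1\times\widetilde A_1&B_2&A_2&A_1^2&I_2(5)\\
\deg\mathcal I_X&6&6&6&4&12&12&10\\ \hline
\end{array}
\]

\begin{proposition}\label{planes}
Let $\dim X=2$. Then $N_X\sim|x|^2$ if $X$ has type $B_2$ or $I_2(5)$, and $N_X$ is a non-zero constant otherwise.
\end{proposition}

\begin{proof}
The Jacobian $J_X$ is proportional to the derivative of $p_2|_X$ with respect to the polar angle, and it has degree $d$. Let us show that it is not identically zero.

The stabiliser of a root has type $B_3$ or $C_3$ in $F_4$, and type $H_3$ in $H_4$. Every type in the table occurs as a parabolic subgroup of such a stabiliser, so $X$ contains a root $\alpha$. The group $W_\alpha$ acts irreducibly in $T_\alpha S^3$. Hence $\alpha$ is a critical point of $p_2|_{S^3}$ with scalar Hessian. The trace of this Hessian is the value $-d(d+2)p_2(\alpha)$ of the spherical Laplacian, which is non-zero by Lemma \ref{rootvalue}. Therefore $p_2$ is not constant on the great circle $X\cap S^3$, and $J_X\not\equiv0$.

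By the table $N_X$ is constant unless $X$ has type $B_2$ or $I_2(5)$, in which case it is a quadratic form. In these two cases the roots lying in $X$ also form a system of type $B_2$ or $I_2(5)$ respectively. Both $J_X$ and $\mathcal I_X$ change sign under the reflections in these roots. So $N_X$ is invariant under an irreducible dihedral group, and $N_X\sim|x|^2$.
\end{proof}

Theorem \ref{crit} together with Propositions \ref{mirror} and \ref{planes} gives the following statement.

\begin{theorem}\label{small}
The orbit spaces of $I_2(m)$, $H_3$, $F_4$ and $H_4$ are $1$-regular.
\end{theorem}

\section{Exceptional groups of type $E$}\label{secE}

\subsection{Lower bounds}

The group $E_n$ has a parabolic subgroup of type $D_{n-1}$. By Lemma \ref{local} and Example \ref{ex} we get $\gamma(E_n)\ge(n-1)/4$. This is the bound in Theorem \ref{expo}(ii) for $E_7$ and $E_8$. For $E_6$ it can be improved.

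\begin{proposition}\label{E6}
We have $\gamma(E_6)\ge4/3$.
\end{proposition}

\begin{proof}
The degrees of $E_6$ are $2,5,6,8,9,12$. By Proposition \ref{lower} with $j=k=3$ it is enough to find a fibre of $P_3$ whose intersection with $C$ is disconnected.

Let us use coordinates $(u,x)\in\R\times\R^5$ adapted to the subgroup $D_5$, in which the squared norm is $12u^2+s_1$. Here $s_j$ and $e$ are given by \eqref{sinv} with $n=5$. The group permutes the $27$ linear forms
\[
4u,\qquad -2u\pm x_i,\qquad u+\tfrac12\sum_{i=1}^5\epsilon_ix_i\quad\Bigl(\epsilon_i=\pm1,\ \prod\epsilon_i=1\Bigr),
\]
which are the weights of a minuscule representation. The sums of their fifth and sixth powers are
\begin{align*}
p_2&=720u^5-120u^3s_1+15us_1^2-30us_2+60e,\\
p_3&=4752u^6+540u^4s_1+45u^2s_1^2+90u^2s_2+O(|x|^5).
\end{align*}
They can be taken as basic invariants, since $p_2\neq0$ and $p_3$ is not a multiple of $p_1^3$. The stabiliser of the point $z=(1,0)$ is $D_5$. We choose $C$ so that near $z$ it is given by $x_1\ge\dots\ge x_4\ge|x_5|$.

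On the sphere $p_1=12$ near $z$ we have $u=(1-s_1/12)^{1/2}$. Hence
\begin{align*}
p_2&=720-270s_1+A s_1^2-30s_2+O(|x|^5),\\
p_3&=4752-648s_1+Bs_1^2+90s_2+O(|x|^5)
\end{align*}
for some constants $A,B$. Let us put
\[
f_1=\frac{720-p_2}{270},\qquad
f_2=\frac{1}{162}\Bigl(p_3-4752+648f_1-\bigl(B-\tfrac{12}{5}A\bigr)f_1^2\Bigr).
\]
The map $(f_1,f_2)$ has the same fibres as $(p_2,p_3)$, and
\begin{equation}\label{fexp}
f_1=s_1+O(|x|^4),\qquad f_2=s_2+O(|x|^5).
\end{equation}

For small $\rho>0$ the level set $f_1=\rho^2$ on the sphere has a connected component $\Sigma_\rho$ near $z$. It meets each ray in the $x$-space at one point, which depends continuously on the ray. By \eqref{fexp} we have
\[
\rho^{-4}f_2=s_2/s_1^2+O(\rho)\quad\text{on }\Sigma_\rho.
\]
The ratio $s_2/s_1^2$ is at least $1/4$ when $x_5=0$, and it equals $1/5$ on the rays through $(1,1,1,1,\pm1)$. Note that $1/5<2/9<1/4$. Hence for small $\rho$ the set
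\[
C\cap\Sigma_\rho\cap\{f_2=\tfrac29\rho^4\}
\]
has no points with $x_5=0$. It has points with both signs of $x_5$, as we see from the intermediate value theorem applied to the rays through $(1,1,1,1,\tau)$, $-1\le\tau\le1$. This set is open and closed in the intersection of $C$ with a fibre of $P_3$, so that intersection is disconnected.
\end{proof}

Thus the orbit spaces of $E_6$, $E_7$, $E_8$ are not $1$-regular. Together with Section \ref{secclass} and Theorem \ref{small} this proves Theorem \ref{main}.

\subsection{Upper bounds}

The ratio $d_n/d_2$ equals $12/5$, $3$ and $15/4$ for $E_6$, $E_7$ and $E_8$ respectively. So the next statement completes the proof of Theorem \ref{expo}.

\begin{proposition}
The orbit space of $E_n$ is $\gamma$-regular for $\gamma=d_n/d_2$.
\end{proposition}

\begin{proof}
By Section \ref{secclass} and induction on $n$, the orbit spaces of all proper parabolic subgroups are $\gamma$-regular. By Lemma \ref{local}, $\Omega$ is $\gamma$-regular at each point of the image $S$ of the unit sphere. The map $a\mapsto(a_1^{-d_i/2}a_i)_{i=1}^n$ is smooth near $S$ and retracts $\Omega\setminus\{0\}$ onto $S$. By compactness, any $a,b\in S$ can be joined in $S$ by a path of length $O(|a-b|^{1/\gamma})$. For points which are not close one takes the image of an arc of a great circle.

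Now let $|y|\le|x|=r\le R$, $r>0$, and $\varepsilon=|P(x)-P(y)|$. Let us move $y$ along a ray from the origin to a point $y'$ with $|y'|=r$. Since all $d_i\ge2$, the image of this segment has length $O(r^2-|y|^2)=O(\varepsilon)$. Hence
\[
|P(x/r)-P(y'/r)|=O(\varepsilon r^{-d_n}).
\]
We join these two points in $S$ as above and rescale the path by $r$. The coordinate $p_1$ is constant on it, and the other coordinates have degree at least $d_2$. So the rescaled path from $P(x)$ to $P(y')$ has length
\[
O\bigl(r^{d_2}(\varepsilon r^{-d_n})^{1/\gamma}\bigr)=O(\varepsilon^{1/\gamma}). \qedhere
\]
\end{proof}

\section{Concluding remarks}

We have seen that Whitney's condition for hyperbolic polynomials extends to a Coxeter orbit space precisely in the absence of a parabolic subgroup $D_5$. By Lemma \ref{local} the answer is local as well: $\Omega$ is $1$-regular at $P(x)$ if and only if the stabiliser $W_x$ has no such subgroup. By Chevalley's restriction theorem the results also describe the adjoint quotients of compact simple Lie algebras. These are $1$-regular except for $\mathfrak{so}(2n)$ with $n\ge5$ and for $\mathfrak e_6$, $\mathfrak e_7$, $\mathfrak e_8$.

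We have not found the exact values of $\gamma(E_6)$, $\gamma(E_7)$ and $\gamma(E_8)$. The upper bounds come from a rough scaling argument, and it is natural to ask whether the lower bounds $4/3$, $3/2$, $7/4$ are sharp. For $D_n$ the additional zeros of the Jacobians $J_X$ were avoided by fixing the value of the invariant $e$. It would be interesting to find slices with a similar property in type $E$.

Finally, the same question makes sense for the orbit space of any representation of a compact Lie group, embedded by means of generating invariants. The argument of Proposition \ref{lower} is based on homogeneity alone and may be useful there. The criterion of Section \ref{seccrit}, on the other hand, depends on the stabilisers being reflection groups.

\end{document}
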